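\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\SU}{\mathbf{SU}(2)}
\newcommand{\SL}{\mathbf{SL}(2)}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Optimal constants in subelliptic Li-Yau estimates\\ on three dimensional model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Li-Yau inequality $\partial_tu\ge A\Gamma(u)+Bt(Zu)^2-C/t$ for the logarithm $u$ of a positive solution of the subelliptic heat equation. On $\SU$ and on the Heisenberg group, we prove it with the optimal coefficient $A=1$, and also with the optimal constant $C=2$. On the Heisenberg group, we show that it holds with $C=2$ if and only if $A\le 1/2$ and $B\le 2/\pi^2$, and that $A=1$ forces $C>5/2$. On $\SL$, we show that $A$ may approach $1$ while the coefficient of $1/t$ stays bounded.
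\end{abstract}

\section{Framework and Introduction}

On a complete $n$-dimensional Riemannian manifold with non negative Ricci curvature, Li and Yau \cite{LY} proved that the logarithm $u$ of a positive solution of the heat equation satisfies
$$\partial_tu\ge|\nabla u|^2-\frac n{2t}.$$
Both constants are sharp. The coefficient $1$ gives the right Gaussian factor in the Harnack inequality, and $n/2$ gives the right power of time. The known subelliptic versions lose on both counts. Our aim is to recover each of them on the model spaces of Bakry, Baudoin, Bonnefont and Qian \cite{BBBQ}.

Let $\mathbf G$ be one of the three groups below. Its Lie algebra has a basis with
$$[X,Y]=Z,\qquad [X,Z]=-\rho Y,\qquad [Y,Z]=\rho X.$$
We write $L=X^2+Y^2$, $P_t=e^{tL}$, and $p_t$ for the heat kernel issued from the identity. We also set
$$\Gamma(g,h)=XgXh+YgYh,\qquad \Gamma(g)=\Gamma(g,g),\qquad \Gamma_2(g)=\tfrac12L\Gamma(g)-\Gamma(g,Lg).$$
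Each group carries two coordinates $R\ge0$ and $z$, and a function of these alone is called \emph{radial}. The kernel $p_t$ is radial, $P_t$ preserves radial functions, and smooth radial functions are smooth in $(R,z)$ up to $R=0$. On such functions
\begin{equation}\label{radial}
L=M(R)\Delta+\partial_R,\qquad \Gamma(g)=M(R)(g_R^2+g_z^2),\qquad Z=\partial_z,
\end{equation}
where $\Delta=\partial_R^2+\partial_z^2$, $M(0)=0$ and $M'=1+\rho M$.

\begin{example}[$\SU$, $\rho=1$]
Take $X=\frac12\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $Y=\frac12\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, $Z=\frac12\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$. Radial functions are functions of the entry $\omega=g_{11}=e^{(-R+iz)/2}$, which ranges over the closed unit disc. On them
$$L=(1-|\omega|^2)\partial_\omega\partial_{\bar\omega}-\tfrac12(\omega\partial_\omega+\bar\omega\partial_{\bar\omega}).$$
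Thus $M=e^R-1$, the variable $z$ has period $4\pi$, and $\omega=0$ corresponds to $R=\infty$.
\end{example}

\begin{example}[Heisenberg group $\mathbb H$, $\rho=0$]
Take $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$ on $\mathbb R^3$. Then $M=R=(x^2+y^2)/4$, and Gaveau's formula \cite{Ga} reads
\begin{equation}\label{gaveau}
p_t(R,z)=\frac1{8\pi^2}\int_{\mathbb R}e^{i\lambda z}\frac{\lambda}{\sinh\lambda t}\,e^{-R\lambda\coth\lambda t}\,d\lambda .
\end{equation}
\end{example}

\begin{example}[$\SL$, $\rho=-1$]
Take $X=\frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $Y=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $Z=\frac12\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and define $R,z$ by $\frac12(g_{11}+g_{22}+i(g_{12}-g_{21}))=e^{(R+iz)/2}$. Then $M=1-e^{-R}$.
\end{example}

By a positive function we mean a bounded measurable $f\ge0$ which is not almost everywhere zero. We say that $LY(A,B,C)$ holds if, for every such $f$ and every $t>0$, the function $u=\ln P_tf$ satisfies
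$$\partial_tu\ge A\Gamma(u)+Bt(Zu)^2-\frac Ct .$$

Subelliptic estimates of this kind go back to Cao and Yau \cite{CY}. On the model spaces, \cite{BBBQ} derives them from the inequality
\begin{equation}\label{CD}
\Gamma_2(g)\ge\tfrac12(Lg)^2+\tfrac12(Zg)^2+\Big(\rho-\frac1\lambda\Big)\Gamma(g)-\lambda\Gamma(Zg),\qquad\lambda>0.
\end{equation}
Proposition 2.1 of \cite{BBBQ}, with the weight $(t-s)^3$, gives
\begin{equation}\label{known}
\Gamma(u)+\frac t3(Zu)^2\le\Big(4-\frac{2\rho t}3\Big)\partial_tu+\frac{16}t-4\rho+\frac{\rho^2t}3 ,
\end{equation}
and $LY(\frac14,\frac1{12},4)$ when $\rho\ge0$. Baudoin and Garofalo \cite[Theorem 6.1]{BG} extended these bounds, with the same constants in our case, to a large class of manifolds; see also \cite{Lee}. Other weights trade one constant against another, but always produce $A<1$ and $C>2$. The second defect is pointed out in \cite{BBBQ}, where $2$ is identified as the right exponent for $\mathbb H$. Recently Baudoin and Yang \cite{BY} obtained Li-Yau inequalities, with unspecified constants, for all left-invariant sub-Laplacians, and showed that $A=1$ is impossible in some examples. To our knowledge, neither $A=1$ nor $C=2$ has been reached on the model spaces.

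On $\SU$ and $\mathbb H$, we prove
$$LY(1,\tfrac1{12},4)\qquad\text{and}\qquad LY(\tfrac14,\tfrac1{12},2).$$
Each of these brings one constant of $LY(\frac14,\frac1{12},4)$ to its optimal value and leaves the other two unchanged. On $\mathbb H$ we go further and prove
$$LY\big(\tfrac12,\tfrac2{\pi^2},2\big),$$
in which none of the three constants can be improved. It follows from a nonlinear estimate which is an equality along the whole center of the group. On $\SL$, where $A=1$ is impossible, we approach it with a bounded coefficient of $1/t$. The proofs use the symmetries of the models, and do not cover the general setting of \cite{BG}.

\section{Li-Yau type estimates on the three models}

It is enough to treat the heat kernel, as was observed in the Riemannian case by Yu and Zhao \cite{YZ}. Indeed, $P_tf=\int p_t(g^{-1}\,\cdot)f(g)\,dg$. So at a given point the derivatives $\partial_tu,Xu,Yu,Zu$ are the averages, under one probability measure, of the same derivatives of $\ln p_t(g^{-1}\,\cdot)$. By Jensen's inequality, a bound $\partial_tu\ge Q_t(Xu,Yu,Zu)$ with $Q_t$ convex passes from $p_t$ to $P_tf$. Conversely, $p_t$ is a limit, with all its derivatives, of solutions whose data approximate the Dirac mass. We may therefore work with radial data of our choice.

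Let $v=e^u$ be a positive radial solution of the heat equation, and set
$$w=\partial_tu,\qquad a=-u_R,\qquad b=-u_z,\qquad \sigma=w+a=M\frac{\Delta v}v,$$
$$\D=\partial_t-L-2\Gamma(u,\cdot)=\partial_t-M\Delta-\partial_R+2M(a\partial_R+b\partial_z).$$
As in \cite{LY}, we use the maximum principle: if $F$ attains its minimum over $0<t\le t_1$ at some point, then $\D F\le0$ there. This remains true when $R=0$, where $\D=\partial_t-\partial_R$. Everything rests on the following identities.

\begin{proposition}\label{identities}
We have $\D w=\D b=0$, $\D\Gamma(u)=-2\Gamma_2(u)$ and, for $R>0$,
\begin{equation}\label{Da}
\D a=-\frac{M'}M\sigma,\qquad \D(tw-Ra-zb)=\Big(\frac{RM'}M-1\Big)\sigma .
\end{equation}
Moreover
\begin{equation}\label{G2}
2\Gamma_2(u)\ge(Lu+a)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The identities for $w$, $b$, $\Gamma(u)$ and $a$ follow by differentiating $\partial_tu=Lu+\Gamma(u)$. Next, $\D(gh)=g\D h+h\D g-2\Gamma(g,h)$, $\D R=2Ma-1$ and $\D z=2Mb$. Since $\sigma=M(a^2+b^2-a_R-b_z)$, we get
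$$\D(Ra+zb)=-\frac{RM'}M\sigma-a+2\sigma,$$
while $\D(tw)=w=\sigma-a$. This proves (\ref{Da}). Finally, from (\ref{radial}) and $MM''+M'=M'^2$,
$$2\Gamma_2(u)=(M\Delta u)^2+\big(M(u_{RR}-u_{zz})+M'u_R\big)^2+\big(2Mu_{Rz}+M'u_z\big)^2,$$
and $M\Delta u=Lu+a$.
\end{proof}

That $\Gamma_2$ is a sum of squares on radial functions is known; see \cite{BBBC,BB,Bo}. By (\ref{G2}), a lower bound on $Lu$ will follow from an upper bound on $a$, and this is what (\ref{Da}) provides.

We begin with $\SU$, and use the data
$$f_\kappa=|1-\kappa\omega|^{-2},\qquad 0<\kappa<1 .$$
Haar measure projects to the uniform measure on the disc. So as $\kappa\to1$ the mass of $f_\kappa$ tends to infinity, while $f_\kappa$ stays bounded away from the identity. After normalization, $f_\kappa$ therefore tends to the Dirac mass. We put $\alpha=ta$ and $\beta=tb$.

\begin{proposition}\label{apriori}
Let $v=P_tf_\kappa$ on $\SU$. For $t\ge0$, $R\ge0$ and $|z|\le2\pi$,
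\begin{enumerate}
\item[(i)] $\sigma\ge0$;
\item[(ii)] $tw+2\ge Ra+zb$;
\item[(iii)] $zb\ge\frac19t(t+2R)b^2$;
\item[(iv)] $\alpha+\frac19\beta^2\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on a bounded time interval. The function $v$ is smooth on the closed disc and even in $z$. Hence $a$ and $b$ are smooth on $\SU$ and are $O(|\omega|)=O(e^{-R/2})$, and $b=0$ for $z\in\{0,\pm2\pi\}$. On $0\le z\le2\pi$ we have $b\ge0$ at $t=0$, and hence at all times, since $\D b=0$. Thus $zb\ge0$. We shall also use $RM'\ge M\ge R$.

\smallskip
(i) The function $k=\partial_\omega\partial_{\bar\omega}v$ solves
$$\partial_tk=Lk-(\omega\partial_\omega+\bar\omega\partial_{\bar\omega})k-2k$$
on the closed disc, and the additional drift points inwards. Since $f_\kappa$ is subharmonic, $k\ge0$ at $t=0$, and hence at all times. It remains to note that $\sigma v=(1-|\omega|^2)k$. In particular $w\ge0$ at $\omega=0$.

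\smallskip
(ii) Let $S=tw+2-Ra-zb$. At $t=0$, with $\zeta=R+iz$,
$$Ra+zb=\operatorname{Re}\frac{\kappa\zeta}{e^{\zeta/2}-\kappa}.$$
This is harmonic in the half strip, tends to $0$ at infinity, and is non positive for $z=\pm2\pi$. For $R=0$ it equals
$$\frac{\kappa z\sin(z/2)}{1+\kappa^2-2\kappa\cos(z/2)}\le\frac z2\cot\frac z4\le2 .$$
So $S\ge0$ at $t=0$. By (i), $\D S\ge0$ and $\liminf_{R\to\infty}S\ge2$, uniformly in $t$ and $z$.

If $S$ took a negative value, then for small $\e>0$ the function $S+\e t$ would have a negative minimum at a positive time. By symmetry we may assume $z\ge0$ there. If $z=2\pi$, then $S_z=-2\pi b_z\ge0$, so minimality forces $S_z=0$ and $S_{zz}\ge0$. In all cases $\D(S+\e t)\le0$ at the minimum, a contradiction.

\smallskip
We now show that, for a constant $c\ge0$,
\begin{equation}\label{implication}
zb\ge ct(t+2R)b^2\ \text{ everywhere}\quad\Longrightarrow\quad H:=\alpha+c\beta^2-2\le0 .
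\end{equation}
The hypothesis and (ii) give $t\sigma\ge H+R(a+2ctb^2)$. In particular $H\le0$ for $R=0$, where $\sigma=0$. Also $H=-2$ for $t=0$ and for $\omega=0$. At a positive maximum of $H$ we would thus have $t>0$, $0<R<\infty$ and $a+2ctb^2>0$. Then
$$0\le\D H\le a+2ctb^2-\frac{M'}Mt\sigma\le\Big(1-\frac{RM'}M\Big)(a+2ctb^2)-\frac{M'}MH<0 .$$
This proves (\ref{implication}). Taking $c=0$, we obtain $\alpha\le2$.

\smallskip
(iii) Let $\gamma=t(t+2R)/9$ and $K=z-\gamma b$ on $0\le z\le2\pi$. We have $K\ge0$ for $t=0$ and for $z\in\{0,2\pi\}$, and $\gamma b\to0$ as $R\to\infty$. Suppose that $K+\e t$ has a negative minimum. At that point $b>0$, and either $M=0$ or $b_R=-\gamma_Rb/\gamma$. Since $\D\gamma=\frac29(R+2M\alpha)$,
$$\D K=2Mb-b\D\gamma+2M\gamma_Rb_R=b\Big(2M-\frac29R-\frac49M\alpha-\frac89\,\frac{Mt}{t+2R}\Big).$$
This is at least $bM(2-\frac29-\frac89-\frac89)=0$, which contradicts $\D(K+\e t)\le0$. So $K\ge0$, and (iii) follows on multiplying by $b$.

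\smallskip
(iv) Apply (\ref{implication}) with $c=1/9$.
\end{proof}

To pass from $\SU$ to $\mathbb H$, we use a result of Baudoin and Bonnefont \cite[Section 3.4]{BB}. In our coordinates it says that, for a constant $c>0$,
$$\e^2p^{\SU}_{\e t}(\e R,\e z)\longrightarrow c\,p^{\mathbb H}_t(R,z)\qquad(\e\to0),$$
locally uniformly. The rescaled kernels solve $\partial_tv=\e^{-1}M(\e R)\Delta v+v_R$. By interior parabolic estimates, their derivatives also converge on $\{R>0\}$. The form of the Li-Yau inequality is invariant under this rescaling. Hence, for $A,B\ge0$,
\begin{equation}\label{transfer}
LY(A,B,C)\text{ on }\SU\quad\Longrightarrow\quad LY(A,B,C)\text{ on }\mathbb H .
\end{equation}

We first recover the coefficient $1$ of the Riemannian inequality.

\begin{theorem}\label{thmA}
On $\SU$ and on $\mathbb H$, for every positive $f$ and $t>0$, the function $u=\ln P_tf$ satisfies
$$\partial_tu\ge\Gamma(u)+\frac t{12}(Zu)^2-\frac4t .$$
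\end{theorem}

\begin{proof}
It suffices to treat $v=P_tf_\kappa$ on $\SU$. Fix $C>4$ and let
$$F=w-\Gamma(u)-\frac t{12}b^2+\frac Ct=Lu-\frac t{12}b^2+\frac Ct .$$
This function is positive for small $t$. Suppose that it vanishes somewhere, and consider a zero at the earliest time. There $\D F\le0$, and by (iv)
$$-t(Lu+a)=C-\alpha-\frac{\beta^2}{12}\ge C-2+\frac{\beta^2}{36}.$$
But then (\ref{G2}) gives
$$t^2\D F\ge2t^2\Gamma_2(u)-\frac{\beta^2}{12}-C\ge(C-2)^2-C+\frac{\beta^2}9-\frac{\beta^2}{12}>0 .$$
So $F>0$ everywhere, and we let $C\to4$.
\end{proof}

Next we obtain the constant $C=2$, which \cite{BBBQ} could not reach.

\begin{theorem}\label{thmC}
On $\SU$ and on $\mathbb H$, for every positive $f$ and $t>0$, the function $u=\ln P_tf$ satisfies
$$\partial_tu\ge\frac14\Gamma(u)+\frac t{12}(Zu)^2-\frac2t .$$
\end{theorem}

\begin{proof}
Again let $v=P_tf_\kappa$ on $\SU$. Fix $C>2$, and consider an earliest zero of $F=w-\frac14\Gamma(u)-\frac t{12}b^2+\frac Ct$. With $h=t\Gamma(u)$ and $N=\alpha^2+\beta^2$, we have at this point
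\begin{equation}\label{zero}
tw+C=\frac h4+\frac{\beta^2}{12}.
\end{equation}
Theorem \ref{thmA} gives $h<8/3$. Then (i), in the form $\alpha\ge-tw$, gives
\begin{equation}\label{low}
\alpha+\frac{\beta^2}{12}>\frac43 .
\end{equation}
In particular $\omega\ne0$, so that $t^2\Gamma(u)=th=MN$. From (\ref{low}) and (iv) we get $-\frac23<\alpha\le2$. We also get $N\ge\frac83\alpha-\frac{16}9+\beta^2>\frac{16}9$.

We first use the curvature to bound $M$. We have
$$\D F=\frac12\Gamma_2(u)+\frac t6\Gamma(b)-\frac{b^2}{12}-\frac C{t^2},$$
so (\ref{CD}) with $\lambda=t/3$ yields
$$0\ge4t^2\D F\ge(tLu)^2+\frac23\beta^2+2MN-6h-4C .$$
By (\ref{zero}), $-tLu=C+\frac34h-\frac1{12}\beta^2$. Using $s^2\ge8s-16$ with $s=-tLu$, we find $0\ge4C-16+2MN$. Hence $MN<4$, and
$$\frac Rt=\frac{\ln(1+M)}t\ge\frac{2M}{t(2+M)}\ge\frac{h}{N+2}.$$

Now (ii) and (iii) give $tw+2\ge\frac Rt(\alpha+\frac29\beta^2)+\frac19\beta^2$, and $\alpha+\frac29\beta^2>0$ by (\ref{low}). Comparing with (\ref{zero}), and using $h<8/3$, we obtain
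$$\frac h4>\frac h{N+2}\Big(\alpha+\frac29\beta^2\Big)+\frac{h\beta^2}{96}.$$
Thus $h>0$, and multiplication by $4(N+2)/h$ gives
\begin{equation}\label{last}
0>4\alpha-\alpha^2-2+\beta^2\Big(\frac{N+2}{24}-\frac19\Big).
\end{equation}
The coefficient of $\beta^2$ is positive. If $\frac23\le\alpha\le2$, then $4\alpha-\alpha^2-2>0$, so (\ref{last}) fails. If $|\alpha|<\frac23$, then $\beta^2>16-12\alpha>8$ by (\ref{low}), and the coefficient exceeds $\frac{11}{36}$. The right side of (\ref{last}) then exceeds $\frac{26}9+\frac\alpha3-\alpha^2>0$, so (\ref{last}) fails again. Therefore $F>0$, and we let $C\to2$.
\end{proof}

On $\SL$, no bound $L\ln P_1f\ge-K$ can hold for all positive $f$. It would descend to the heat kernel of the hyperbolic plane $\SL/\mathbf{SO}(2)$. Integration over discs would then bound the radial derivative of the logarithm of this kernel from below, contradicting its Gaussian decay. We have the following substitute.

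\begin{theorem}\label{thmSL}
On $\SL$, for every positive $f$, $t>0$ and $0<\e\le\frac12$, the function $u=\ln P_tf$ satisfies
$$\Gamma(u)\le(1+\e)\partial_tu+\frac{20}{\min(t,1)}+\frac5{2\e}.$$
\end{theorem}

\begin{proof}
By the semigroup property we may assume $t\le1$. It suffices to treat $f=c+\varphi$, with $c>0$ and $\varphi\ge0$ smooth, radial and compactly supported. Inequality (\ref{known}) gives $w\ge\frac15\Gamma(u)-\frac5t$.

We claim that $H=a-\e w-\frac{15}t-\frac5{2\e}$ is negative. This is true where $M\ge\frac12$, because there
$$a\le\sqrt{2\Gamma(u)}\le\frac\e5\Gamma(u)+\frac5{2\e}\le\e w+\frac{5\e}t+\frac5{2\e}.$$
The set $\{M\le\frac12\}$ is compact, and $H<0$ on it for small $t$. At an earliest zero of $H$, we would have $M'>\frac12$, $a\ge\frac{25}{2t}$ and $\sigma>\frac15Ma^2$. In particular $\sigma>0$, so $R>0$. By (\ref{Da}),
$$0\le\D H\le-\frac{a^2}{10}+\frac{15}{t^2}<0 .$$
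This proves the claim.

Now let $F=(1+\e)w-\Gamma(u)+\frac{20}t+\frac5{2\e}$. By (\ref{known}), $F\ge\frac4t-4|w|$. The function $w=P_tL\varphi/P_tf$ is bounded and tends to $0$ at infinity, uniformly for $t\le1$. So $F>0$ for small $t$, and also outside a compact set. At an earliest zero of $F$, we would have $-(Lu+a)=\frac5t-H>\frac5t$. Then (\ref{G2}) would give $\D F=2\Gamma_2(u)-20/t^2>0$, which is impossible.
\end{proof}

\section{The optimal estimate on the Heisenberg group}

On $\mathbb H$, the kernel at height $R$ is a convolution of the kernel on the axis $R=0$. We use this in place of the maximum principle. Let
$$\Phi(b)=\frac2\pi\,b\,\artanh\frac b\pi=\frac{2b^2}{\pi^2}+\frac{2b^4}{3\pi^4}+\cdots,\qquad|b|<\pi .$$
All the coefficients of this series are positive, so $\Phi$ is convex.

\begin{theorem}\label{thmH}
On $\mathbb H$, for every positive $f$ and $t>0$, the function $u=\ln P_tf$ satisfies $|tZu|<\pi$ and
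$$\partial_tu\ge\frac12\Gamma(u)+\frac{\Phi(tZu)}t-\frac2t .$$
For the heat kernel, equality holds at every point of the axis $R=0$.
\end{theorem}

\begin{proof}
By convexity, scaling and symmetry, it suffices to treat $u=\ln p_t$ at $t=1$ and $z\ge0$. Since $p_t(R,z)=t^{-2}p_1(R/t,z/t)$, we have
\begin{equation}\label{scaling}
w+2=Ra+zb .
\end{equation}
Let $\phi(\lambda)=\lambda/\sinh\lambda$, $\psi(\lambda)=\lambda\coth\lambda$, and $\check g(s)=\frac1{8\pi^2}\int e^{i\lambda s}g(\lambda)\,d\lambda$. On the axis, the kernel is
$$q(s)=\check\phi(s)=\frac1{16\cosh^2(\pi s/2)}.$$
Set
$$b_0(s)=-\frac{q'(s)}{q(s)}=\pi\tanh\frac{\pi s}2,\qquad \xi(s)=sb_0(s),\qquad a_0=2-\xi .$$
For $R=0$ we have $\Gamma(u)=0$ and $zb=\xi(z)=\Phi(b)$, which is the case of equality. From now on $R>0$.

\smallskip
\emph{Step 1: three averaging formulas.} The expansion
$$\psi(\lambda)=1+2\sum_{k\ge1}\frac{\lambda^2}{\lambda^2+\pi^2k^2}$$
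shows that $\psi$ is an unbounded Bernstein function of $\lambda^2$. So $e^{-R\psi}$ is completely monotone in $\lambda^2$ and vanishes at infinity. It is therefore the Fourier transform of a positive mixture $\mu$ of centered Gaussian densities. The function $\mu$ is smooth, even, and decreasing on $[0,\infty)$, and (\ref{gaveau}) says that $p_1(R,\cdot)=q*\mu$. Consider the probability measure
$$\nu(ds)=\frac{q(s)\mu(z-s)}{p_1(R,z)}\,ds ,$$
and write $\nu(g)=\int g\,d\nu$. The elementary identities
$$\psi\phi=2\phi-(\lambda\phi)',\qquad\psi'\phi=\frac\lambda2(\phi-\phi'')$$
become, after Fourier transformation,
$$(\psi\phi)^\vee=a_0q,\qquad-i(\psi'\phi)^\vee=-\tfrac12\big((1+s^2)q\big)'=\tfrac12(b_0-sa_0)q .$$
Now differentiate (\ref{gaveau}) in $z$ and in $R$, and use $zp_1=i\big((\phi'-R\psi'\phi)e^{-R\psi}\big)^\vee$. We obtain
$$b=\nu(b_0),\qquad a=\nu(a_0),\qquad z=\nu(s)+\frac R2\big(b-\nu(sa_0)\big).$$
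Since $2-a=\nu(\xi)$, substitution in (\ref{scaling}) gives
\begin{equation}\label{key}
w+2-\frac12\Gamma(u)=b\,\nu(s)+\frac R2J,\qquad J=\nu(a_0)\nu(\xi)-\nu(b_0)\nu(sa_0).
\end{equation}

\emph{Step 2: the first term of (\ref{key}).} Write $\nu=\nu_e+\nu_+$, where
$$\nu_e(ds)=\frac{q(s)\mu(z+|s|)}{p_1(R,z)}\,ds .$$
The measure $\nu_e$ is even. By the monotonicity of $\mu$, the measure $\nu_+$ is non negative and carried by $(0,\infty)$. Denote their masses by $m_e$ and $m_+$. Odd functions only see $\nu_+$, so $b=\nu_+(b_0)\in[0,\pi)$ and $\nu(s)=\nu_+(s)$.

The function $b_0$ is concave on $[0,\infty)$ and vanishes at $0$. Jensen's inequality for the probability measure $\nu_++m_e\delta_0$ gives $b\le b_0(\nu(s))$. Therefore
$$b\,\nu(s)\ge\Phi(b).$$

\emph{Step 3: $J\ge0$.} Let $\xi_e=\nu_e(\xi)\ge0$ and $\xi_+=\nu_+(\xi)\ge0$. The functions $a_0=2-\xi$ and $\xi$ are even, while $b_0$ and $sa_0$ are odd. Expanding, we find
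$$J=J_++\xi_e(2m_e-\xi_e)+2m_+\xi_e+2\xi_+(m_e-\xi_e),$$
where
\begin{align*}
J_+&=\nu_+(a_0)\nu_+(sb_0)-\nu_+(b_0)\nu_+(sa_0)\\
&=\frac12\iint(s-s')\,b_0(s)b_0(s')\Big(\frac{a_0}{b_0}(s')-\frac{a_0}{b_0}(s)\Big)\nu_+(ds)\,\nu_+(ds').
\end{align*}
Since $a_0/b_0=2/b_0-s$ decreases on $(0,\infty)$, we have $J_+\ge0$. Finally $(1-\xi)q=(sq)'$, so an integration by parts gives
$$m_e-\xi_e=-\frac2{p_1(R,z)}\int_0^\infty sq(s)\mu'(z+s)\,ds\ge0 .$$
Hence $J\ge0$, and the theorem follows from (\ref{key}).
\end{proof}

We can now settle the optimality of the constants.

\begin{corollary}\label{optimal}
Let $A,B\ge0$.
\begin{enumerate}
\item[(a)] If $A\le\frac12$, then $LY(A,B,C)$ holds on $\mathbb H$ if and only if
$$C\ge2+\sup_{|b|<\pi}\big(Bb^2-\Phi(b)\big).$$
\item[(b)] $LY(A,B,2)$ holds on $\mathbb H$ if and only if $A\le\frac12$ and $B\le\frac2{\pi^2}$.
\item[(c)] If $LY(A,B,C)$ holds on $\mathbb H$ or on $\SU$, then $C\ge2$ and $A\le1$. If moreover $A=1$, then $C>\frac52$.
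\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{transfer}) we need only consider $\mathbb H$, and we test the inequality on $p_1$. On the axis, $\Gamma(u)=0$, $w+2=\Phi(b)$, and $b$ takes every value in $(-\pi,\pi)$. So the condition in (a) is necessary for every $A$, and it is sufficient for $A\le\frac12$ by Theorem \ref{thmH}. In particular $C\ge2$, and the supremum vanishes exactly when $B\le2/\pi^2$.

On $z=0$ we have $b=0$, and by (\ref{scaling}) the inequality becomes
\begin{equation}\label{horizontal}
C-2\ge Ra(Aa-1).
\end{equation}
As $R\to0$, $a\to a_0(0)=2$. So $C=2$ forces $A\le\frac12$, which completes (b).

For large $R$, we use $\phi=1-\frac{\lambda^2}6+\cdots$ and $\psi=1+\frac{\lambda^2}3-\frac{\lambda^4}{45}+\cdots$. Laplace's method gives
$$a=\frac{\int\psi\phi\,e^{-R\psi}d\lambda}{\int\phi\,e^{-R\psi}d\lambda}=1+\frac1{2R}-\frac1{10R^2}+O(R^{-3}).$$
The right side of (\ref{horizontal}) is therefore unbounded when $A>1$. When $A=1$ it equals $\frac12+\frac3{20R}+O(R^{-2})$, which exceeds $\frac12$ for large $R$.
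\end{proof}

\begin{remark}
For $A=1$ there are two natural guesses for $C$. One is $2$, half the homogeneous dimension. The other is $5/2$, half the exponent in the measure contraction property of $\mathbb H$ \cite{Ju}. Part (c) disproves both. The best constant lies in $(\frac52,4]$, and we have not determined it. Nor have we proved $LY(\frac12,\frac2{\pi^2},2)$ on $\SU$.
\end{remark}

We end with the resulting Harnack inequalities. The first has the Gaussian factor of the Riemannian case, and the second has the exact power of time. Here $d$ is the Carnot-Carath\'eodory distance.

\begin{corollary}
On $\SU$ and on $\mathbb H$, for every positive $f$, $0<s<t$ and $x,y\in\mathbf G$,
$$P_sf(x)\le\Big(\frac ts\Big)^4e^{\frac{d(x,y)^2}{4(t-s)}}P_tf(y)\qquad\text{and}\qquad P_sf(x)\le\Big(\frac ts\Big)^2e^{\frac{d(x,y)^2}{t-s}}P_tf(y).$$
On $\mathbb H$, the argument of the second exponential may be divided by $2$.
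\end{corollary}

\begin{proof}
Let $(x_\tau)_{s\le\tau\le t}$ be a minimizing horizontal curve from $x$ to $y$, with constant speed $\ell=d(x,y)/(t-s)$. Under $LY(A,0,C)$,
$$\frac d{d\tau}u(\tau,x_\tau)\ge A\Gamma(u)-\ell\sqrt{\Gamma(u)}-\frac C\tau\ge-\frac{\ell^2}{4A}-\frac C\tau .$$
Integrate from $s$ to $t$, and apply Theorems \ref{thmA}, \ref{thmC} and \ref{thmH}.
\end{proof}

\end{document}
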